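# Weak mirror symmetry of Lie algebras from a single homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleyton, Lauret and Poon proved that the differential Gerstenhaber algebra of a totally real complex structure on $\mathfrak g\ltimes V$ is isomorphic to that of the induced symplectic form on $\mathfrak g\ltimes V^*$. We prove this from the definitions, using one Lie algebra homomorphism and one line of linear algebra. The homomorphism projects vectors to $\mathfrak g$ and restricts covectors to $V$. Separately, we give a short proof of their classification of six-dimensional nilpotent special Lagrangian mirror pairs.

## 1. Introduction

### 1.1. Definitions

Lie algebras are finite-dimensional, and real maps and forms are extended complex linearly. The Chevalley–Eilenberg (CE) differential is given on one-forms by $d\alpha(X,Y)=-\alpha([X,Y])$.

We recall the two differential Gerstenhaber algebras of [CLP]. Each is an exterior algebra whose bracket and differential are extended from degree one by the Leibniz rules.

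**Complex side.** Let $J$ be an integrable complex structure on a real Lie algebra $\mathfrak h$. Equip $(\mathfrak h\ltimes\mathfrak h^*)_{\mathbb C}$ with its usual bracket and pairing,
$$[X+\alpha,Y+\beta]=[X,Y]+\operatorname{ad}_X^*\beta-\operatorname{ad}_Y^*\alpha,\qquad \langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X).$$
The subalgebras
$$L=\mathfrak h^{1,0}\oplus\operatorname{Ann}(\mathfrak h^{1,0}),\qquad \bar L=\mathfrak h^{0,1}\oplus\operatorname{Ann}(\mathfrak h^{0,1})$$
are dual to each other under this pairing. The algebra $\mathrm{DGA}(\mathfrak h,J)$ is $\Lambda L=\Lambda\bar L^*$, with the bracket of $L$ and the CE differential $\bar\partial$ of $\bar L$.

**Symplectic side.** Let $\omega$ be a symplectic form on a real Lie algebra $\mathfrak k$. The algebra $\mathrm{DGA}(\mathfrak k,\omega)$ is $\Lambda\mathfrak k_{\mathbb C}^*$, with the CE differential of $\mathfrak k$ and the bracket transported from $\mathfrak k_{\mathbb C}$ by $\omega^\flat:X\mapsto\omega(X,\cdot)$.

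**Dual semidirect products.** Let $\mathfrak h=\mathfrak g\ltimes_\rho V$, with $V$ an abelian ideal, and put $\mathfrak h^\vee=\mathfrak g\ltimes_{\rho^*}V^*$. A complex structure $J$ on $\mathfrak h$ is *totally real* if $J\mathfrak g=V$. It then defines a nondegenerate two-form on $\mathfrak h^\vee$:
$$\omega_J(x+\mu,y+\nu)=\nu(Jx)-\mu(Jy)\qquad(x,y\in\mathfrak g,\ \mu,\nu\in V^*).$$

This form is closed exactly when $J$ is integrable. Indeed, the Nijenhuis tensor is determined by its values on $\mathfrak g\times\mathfrak g$, so integrability means
$$J[x,y]=[Jx,y]+[x,Jy]\qquad(x,y\in\mathfrak g).\tag{1}$$
The only component of $d\omega_J$ that can be nonzero is $d\omega_J(x,y,\nu)=\nu\big([Jx,y]+[x,Jy]-J[x,y]\big)$.

### 1.2. The main theorem

**Theorem 1** ([CLP, Theorem 4.1]). *For every totally real integrable complex structure $J$ on $\mathfrak h=\mathfrak g\ltimes_\rho V$, there is an isomorphism of differential Gerstenhaber algebras*
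$$\mathrm{DGA}(\mathfrak h,J)\cong\mathrm{DGA}(\mathfrak h^\vee,\omega_J).$$

No solvability, nilpotency or unimodularity is assumed.

### 1.3. Previous work and what is new

The only proof of Theorem 1 that I know in the literature is the original one. The sequel [COP] quotes the result. The original proof has four parts:

1. It defines a map $\phi:\mathfrak h^\vee_{\mathbb C}\to L$ by applying $1-iJ$ to vectors and covectors.
2. It checks case by case, using the integrability equation, that $\phi$ preserves brackets.
3. It conjugates and transposes $\phi$, and computes that $\bar\phi^*\phi$ is a constant multiple of $\omega_J^\flat$.
4. It invokes [CP, Proposition 11] for the differentials, and then discards the constant.

The new step here is to go in the opposite direction, with a map defined on all of $(\mathfrak h\ltimes\mathfrak h^*)_{\mathbb C}$. This map does not involve $J$, and it is a homomorphism simply because $V$ is an abelian ideal. Its restriction to $L$ matches the brackets, and its restriction to $\bar L$ matches the differentials. No bracket involving $J$ is computed, no conjugate map is needed, and no constant is left over.

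Two ideas should be credited. The elementary principle that the transpose of a Lie algebra isomorphism intertwines CE differentials also underlies [CP, Proposition 11]. Also, up to a scaling of $V^*$, our map is the vector component of the T-duality map that exchanges $V$ and $V^*$. For that map see Ben-Bassat [B], Cavalcanti–Gualtieri [CG] and, for Lie algebras, del Barco–Grama–Soriani [BGS]. We use no result on T-duality, and need neither the other component of that map nor generalized complex structures.

Section 2 contains the whole proof of Theorem 1. Section 3 reproves the second theorem of [CLP], the six-dimensional classification.

## 2. Proof of Theorem 1

Define
$$P:(\mathfrak h\ltimes\mathfrak h^*)_{\mathbb C}\longrightarrow\mathfrak h^\vee_{\mathbb C},\qquad P(x+v+\alpha)=x-2i\,\alpha|_V,$$
where $x\in\mathfrak g_{\mathbb C}$, $v\in V_{\mathbb C}$ and $\alpha\in\mathfrak h_{\mathbb C}^*$.

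**$P$ is a Lie algebra homomorphism.** The projection $\mathfrak h\to\mathfrak g$ is a homomorphism. Since $V$ is an abelian ideal, $\operatorname{ad}_{x+v}$ restricts to $\rho(x)$ on $V$. Hence $(\operatorname{ad}^*_{x+v}\alpha)|_V=\rho^*(x)(\alpha|_V)$, as required.

**$P$ turns the pairing of $L$ with $\bar L$ into $\omega_J$.** Write $\xi\in L$ and $\eta\in\bar L$ as
$$\xi=x-iJx+\alpha,\qquad \eta=y+iJy+\beta\qquad(x,y\in\mathfrak g_{\mathbb C}).$$
Since $\alpha(y-iJy)=0$ and $\beta(x+iJx)=0$,
$$\langle\xi,\eta\rangle=2i\,\alpha(Jy)-2i\,\beta(Jx)=\omega_J(P\xi,P\eta).\tag{2}$$

**Conclusion.** The pairing of $L$ with $\bar L$ is nondegenerate, so (2) shows that $P$ is injective on each of them. By dimension, $P|_L$ and $P|_{\bar L}$ are Lie algebra isomorphisms onto $\mathfrak h^\vee_{\mathbb C}$. Now (2) says that two maps from $L=\bar L^*$ to $(\mathfrak h^\vee_{\mathbb C})^*$ coincide:
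$$\Phi:=\omega_J^\flat\circ P|_L=\big((P|_{\bar L})^{-1}\big)^*.$$
By the first expression, the algebra isomorphism $\Lambda\Phi$ preserves brackets. By the second, it is pullback along a Lie algebra isomorphism, so it intertwines the CE differentials $\bar\partial$ and $d$. ∎

**Remark (normalization).** If the pairing is normalized with a nonzero factor $\lambda$, such as $\frac12$, replace $-2i$ by $-2i\lambda$ in the definition of $P$.

**Remark (the reverse direction).** Let $\omega$ be a symplectic form on $\mathfrak h$ for which $\mathfrak g$ and $V$ are Lagrangian. Define $J_\omega$ on $\mathfrak h^\vee$ by $J_\omega^2=-1$ and $J_\omega x=\omega(x,\cdot)|_V$ for $x\in\mathfrak g$. Then $\omega_{J_\omega}=\omega$ on $(\mathfrak h^\vee)^\vee=\mathfrak h$. So $J_\omega$ is integrable by §1.1, and Theorem 1 gives the companion statement of [CLP]:
$$\mathrm{DGA}(\mathfrak h^\vee,J_\omega)\cong\mathrm{DGA}(\mathfrak h,\omega).$$

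## 3. The six-dimensional classification

A *special Lagrangian structure* on $\mathfrak h=\mathfrak g\ltimes V$ consists of a totally real integrable $J$ and a $J$-invariant symplectic form $\omega$ for which $\mathfrak g$ and $V$ are Lagrangian. Its *mirror* is $(\mathfrak h^\vee,J_\omega,\omega_J)$. We name algebras as in [CLP]: $\mathfrak h_1$ is abelian, and the others appear in the table in Step 4.

**Theorem 2** (cf. [CLP, Theorem 5.1]). *The six-dimensional nilpotent Lie algebras admitting a special Lagrangian structure are exactly $\mathfrak h_1,\mathfrak h_4,\mathfrak h_7,\mathfrak h_8,\mathfrak h_9,\mathfrak h_{10},\mathfrak h_{11}$. Moreover:*

1. *Every such structure on $\mathfrak h_1,\mathfrak h_8,\mathfrak h_9$ or $\mathfrak h_{10}$ is isomorphic to its mirror, and the four DGAs of $J,\omega,J_\omega,\omega_J$ are isomorphic.*
2. *The mirror of a structure on $\mathfrak h_4$ is a structure on $\mathfrak h_7$, and conversely.*
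3. *The mirror of a structure on $\mathfrak h_{11}$ is an inequivalent structure on $\mathfrak h_{11}$. In fact $(\mathfrak h,J)\not\cong(\mathfrak h^\vee,J_\omega)$.*

The proof in [CLP] lists the nilpotent semidirect products, uses published classifications to exclude cases, and refers to [CP] for part 3. Gil-García and Pilatus [GP] have since classified the underlying algebras for the wider class of integrable Born structures.

We instead derive one normal form, on which the mirror operation exchanges two parameters. This also gives an isomorphism of the structures themselves in part 1, where [CLP] states an isomorphism of Lie algebras and quasi-isomorphisms of DGAs. The dictionary in Step 1 is that of [CLP, §3.5], written in the language of Hessian geometry [S]. The case $p=0$, $\varepsilon=1$ of the normal form is, after reparametrization, the family of examples in [CLP].

### Step 1. The data on $\mathfrak g$

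Define a product and a nondegenerate bilinear form on $\mathfrak g$ by
$$J(xy)=[x,Jy],\qquad q(x,y)=\omega(x,Jy).$$
The maps $\ell_x:y\mapsto xy$ form a representation equivalent to $\rho$. Equation (1) says that $[x,y]=xy-yx$, and the $J$-invariance of $\omega$ says that $q$ is symmetric. The product and $q$ therefore determine $(\mathfrak h,J,\omega)$.

Put
$$C(x,y,z)=q(xy,z)+q(y,xz).$$
The only component of $d\omega$ that can be nonzero is $d\omega(x,y,Jz)=C(y,x,z)-C(x,y,z)$. Thus $d\omega=0$ says that $C$ is totally symmetric.

The mirror has the same form $q$, because $\omega_J(x,J_\omega y)=q(y,x)$. Its product $*$ is defined by $J_\omega(x*y)=\rho^*(x)J_\omega y$. Evaluating on $Jz$ gives
$$q(x*y,z)=-q(y,xz).\tag{3}$$

If $\mathfrak h$ is abelian, both products vanish, any nondegenerate symmetric $q$ is allowed, and the structure is isomorphic to its mirror. From now on, $\mathfrak h$ is nonabelian and nilpotent, and $\dim\mathfrak g=3$. In particular, every $\ell_x$ is nilpotent.

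### Step 2. An annihilating vector

Let $S\ne0$ be the span of all products. We claim that some nonzero $n\in S$ satisfies $n\mathfrak g=\mathfrak gn=0$.

By Engel's theorem, $S\ne\mathfrak g$, and some nonzero $w\in S$ satisfies $\mathfrak gw=0$. Since $S\supseteq[\mathfrak g,\mathfrak g]$, it is a nilpotent Lie algebra of dimension at most two, hence abelian. So $wS=Sw=0$.

If $w\mathfrak g=0$, take $n=w$. Otherwise choose $y$ with $n:=wy=[w,y]\ne0$. Then $\mathfrak g$ is the Heisenberg algebra, and $[\mathfrak g,\mathfrak g]=\mathbb Rn$ is central. Since $\ell$ is a representation, for every $x$ we have
$$nx=w(yx)-y(wx)=-y[w,x]\in\mathbb R\,(yn).$$
Taking $x=y$ gives $ny=-yn$, whereas centrality gives $ny=yn$. Hence $yn=0$, and so $xn=nx=0$ for every $x$.

### Step 3. The normal form and its mirror

We have $q(xy,n)=C(x,y,n)=C(n,x,y)=0$. Thus $S\subseteq n^\perp$, and in particular $n$ is null. Choose a basis $e_1,e_2,e_3=n$ in which the only nonzero values of $q$ are
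$$q(e_1,e_3)=q(e_3,e_1)=q(e_2,e_2)=\varepsilon\in\{\pm1\}.$$

The nilpotent operators $\ell_x$ and $\operatorname{ad}_x$ map $\mathfrak g$ into $n^\perp=\operatorname{span}(e_2,e_3)$ and kill $n$. They therefore vanish on the line $n^\perp/\mathbb Rn$, so $xe_2$ and $e_2x$ lie in $\mathbb Re_3$. The only possibly nonzero products are thus
$$e_1e_1=ae_2+pe_3,\qquad e_1e_2=be_3,\qquad e_2e_1=ce_3,\qquad e_2e_2=fe_3.$$

For such a product, $C$ vanishes whenever an argument is $e_3$. Its symmetry reduces to $C(e_1,e_2,e_2)=C(e_2,e_1,e_2)$ and $C(e_1,e_1,e_2)=C(e_2,e_1,e_1)$, that is,
$$f=0,\qquad c=\tfrac12(a+b).$$

Conversely, every choice of $a,b,p,\varepsilon$ gives a nilpotent special Lagrangian structure. The commutator bracket is abelian or Heisenberg, with values in $\mathbb Re_3$. The strictly triangular maps $\ell_x$ form a representation of it, since $\ell_{e_1}\ell_{e_2}=\ell_{e_2}\ell_{e_1}=\ell_{e_3}=0$. Call this structure $M_\varepsilon(a,b,p)$.

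By (3), its mirror is $M_\varepsilon(-b,-a,-p)$. Negating all three basis vectors gives
$$M_\varepsilon(a,b,p)^\vee\cong M_\varepsilon(b,a,p).\tag{4}$$
Negating only $e_2$ gives $M_\varepsilon(a,b,p)\cong M_\varepsilon(-a,-b,p)$. So the structure is isomorphic to its mirror whenever $a=\pm b$.

### Step 4. The underlying Lie algebras

With $v_j=Je_j$, the brackets are
$$[e_1,v_1]=av_2+pv_3,\quad [e_1,e_2]=\tfrac{b-a}2e_3,\quad [e_1,v_2]=bv_3,\quad [e_2,v_1]=\tfrac{a+b}2v_3.$$

If $(a,b)\ne(0,0)$, remove $p$ by replacing $v_2$ with $v_2+(p/a)v_3$, or $v_1$ with $v_1-(p/b)v_2$. Rescaling $v_2,v_3,e_2,e_3$, in that order, then normalizes all nonzero coefficients. In the ordered basis $e_1,v_1,e_2,v_2,e_3,v_3$ we obtain the table below. As usual, a tuple lists the differentials of the dual basis, and $jk$ denotes the wedge product of its $j$th and $k$th elements.

| Parameters | Structure equations | Algebra |
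|---|---|---|
| $a=b=0,\ p\ne0$ | $(0,0,0,0,0,12)$ | $\mathfrak h_8$ |
| $a=b\ne0$ | $(0,0,0,12,0,14+23)$ | $\mathfrak h_9$ |
| $a=-b\ne0$ | $(0,0,0,12,13,14)$ | $\mathfrak h_{10}$ |
| $a=0\ne b$ | $(0,0,0,0,13,14+23)$ | $\mathfrak h_4$ |
| $b=0\ne a$ | $(0,0,0,12,13,23)$ | $\mathfrak h_7$ |
| $ab(a^2-b^2)\ne0$ | $(0,0,0,12,13,14+23)$ | $\mathfrak h_{11}$ |

These algebras are pairwise nonisomorphic. The dimensions in the lower central series separate all of them except $\mathfrak h_{10}$ and $\mathfrak h_{11}$. The centralizer of the derived algebra is abelian in $\mathfrak h_{10}$ but not in $\mathfrak h_{11}$.

The table and Step 3 prove the list of algebras, part 2, and the self-mirror statement in part 1. That statement identifies the DGAs of $J$ and $J_\omega$, and those of $\omega$ and $\omega_J$. Theorem 1 then identifies all four.

### Step 5. The algebra $\mathfrak h_{11}$

By (4) and the table, the mirror algebra is again $\mathfrak h_{11}$. The centre $Z=\operatorname{span}(e_3,v_3)$ and the second centre $W=\operatorname{span}(e_2,v_2,e_3,v_3)$ are $J$-invariant. Thus $\mathfrak h/W$, $W/Z$ and $Z$ are complex lines, with generators $e_1,e_2,e_3$ and with $i$ acting as $J$.

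Since $W$ is abelian, the bracket induces a real bilinear map $\mathfrak h/W\times W/Z\to Z$. For $s,t\in\mathbb C$, it is
$$[se_1,te_2]=\tfrac12\big((b-c)\,st+b\,\bar st-c\,s\bar t\,\big)e_3,\qquad c=\tfrac12(a+b)\ne0.$$
Changing the three generators multiplies the three coefficients by complex numbers of the same modulus. Hence $|b/c|$ is an invariant of $(\mathfrak h,J)$. By (4), its value for the mirror is $|a/c|$. The two values differ because $a\ne\pm b$. This proves part 3. ∎
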